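\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\eps{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Endpoint Gaussian decay of harmonic oscillators]{Endpoint Gaussian decay of harmonic oscillators at all times and in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Vemuri's conjecture on the Gaussian decay of the quantum harmonic oscillator in every dimension, together with the time-dependent strengthening conjectured by Kulikov, Oliveira and Ramos. Both follow from a convexity inequality for weighted $L^p$ norms, with optimal weight, optimal exponent and a constant independent of time. The main tool is an interpolation lemma in complexified phase space.

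The same lemma gives the exact pointwise size of solutions with weighted $L^p$ data. It also gives the exact decay rate, endpoint included, for anisotropic Gaussian bounds and arbitrary real quadratic Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical Background}
Let $\widehat f(\xi)=\int_{\R^n}e^{-2\pi ix\cdot\xi}f(x)\,dx$. For $a,b>0$ and $1\le p,q\le\infty$, let $E^{p,q}_{a,b}$ be the Banach space of functions on $\R^n$ for which
\[
M_0=\|e^{\pi a|x|^2}f\|_p\qquad\text{and}\qquad M_1=\|e^{\pi b|\xi|^2}\widehat f\|_q
\]
are finite, with norm $\max\{M_0,M_1\}$, and put $E^p_a=E^{p,p}_{a,a}$. By the uncertainty principles of Hardy \cite{Hardy} and Cowling--Price \cite{CP}, this space contains at most the multiples of one Gaussian when $ab\ge1$. When $ab<1$ it is infinite-dimensional, and one may ask how much decay survives along the flow of the harmonic oscillator $H=-\Delta+4\pi^2|x|^2$. We write $\Phi f(x,t)$ for the solution of
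\[
i\partial_t\Phi=H\Phi,\qquad \Phi(x,0)=f(x).
\]

Vemuri \cite{Vemuri} conjectured that
\begin{equation}\label{eq:vemuri}
f\in E^\infty_{\tanh2\alpha}\quad\Longrightarrow\quad\Phi f(\cdot,t)\in E^\infty_{\tanh\alpha}\ \text{ for all }t\in\R,
\end{equation}
and proved this for $n=1$ with any smaller number in place of $\tanh\alpha$. Kulikov, Oliveira and Ramos \cite{KOR} proved \eqref{eq:vemuri} in all dimensions for $t\notin\frac1{16}+\frac18\Z$. They used the weighted $L^2$ estimates of Escauriaza, Kenig, Ponce and Vega \cite{EKPV} (see also \cite{CF}), and passed from $L^2$ to $L^\infty$ at the cost of an $\eps$ in the exponent. Their argument reaches every rate strictly below
\begin{equation}\label{eq:KORrate}
\Omega_\alpha(t)=\frac{\sinh2\alpha}{\cosh2\alpha+|\sin8\pi t|},
\end{equation}
a function whose minimum is $\tanh\alpha$. They conjectured \cite[Conjecture 3.4]{KOR} that $\Phi f(\cdot,t)\in E^\infty_{\Omega_\alpha(t)}$ for all $t$, and verified this for certain superpositions of Gaussians.\footnote{In \cite{KOR} the rate is written as $2(1+T^2)\tanh\alpha/((T+1)^2+(T-1)^2\tanh^2\alpha)$ with $T=4\pi s$. This is \eqref{eq:KORrate} for $T=|\tan4\pi t|$, the value given by their change of variables. We read the substitution $s=-\tan4\pi t$ in the arXiv version as a misprint.}

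Radchenko and Ramos \cite{RR} then proved \eqref{eq:vemuri} for $n=1$ by summing the Hermite series in absolute value, a method which does not see the dependence on $t$. Chaurasia \cite{Chaurasia} extended the results of \cite{KOR,RR} to $a\ne b$ and proposed a time-dependent conjecture in that case. For related estimates in higher dimensions see \cite{ACM}, and for general quadratic Hamiltonians see \cite{CGM,CGPT}. To our knowledge, \eqref{eq:vemuri} has remained open for $n\ge2$, and the time-dependent conjecture has remained open in every dimension.

\subsection{Main results}
Assume $ab<1$ and let $\gamma=\arcsin\sqrt{ab}\in(0,\pi/2)$. Our estimates are governed by the modulus and the argument of
\[
\zeta(t)=\frac{|\cos4\pi t|}{\sqrt a}+e^{i\gamma}\,\frac{|\sin4\pi t|}{\sqrt b}.
\]
Namely, we set
\[
\Omega(t)=\frac1{|\zeta(t)|^{2}},\qquad\theta(t)=\frac{\arg\zeta(t)}\gamma\in[0,1],\qquad\frac1{r(t)}=\frac{1-\theta(t)}p+\frac{\theta(t)}q .
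\]

\begin{theorem}\label{thm:main}
There is $C=C(a,b)$ such that, for all $n\ge1$, $1\le p,q\le\infty$, $f\in E^{p,q}_{a,b}$ and $t\in\R$,
\begin{equation}\label{eq:main}
\big\|e^{\pi\Omega(t)|x|^2}\Phi f(\cdot,t)\big\|_{r(t)}\le C^n\big\|e^{\pi a|x|^2}f\big\|_p^{1-\theta(t)}\big\|e^{\pi b|\xi|^2}\widehat f\big\|_q^{\theta(t)}.
\end{equation}
Moreover, let $t\notin\frac18\Z$, $\omega>0$ and $1\le\tilde r\le\infty$. Then $e^{\pi\omega|x|^2}\Phi f(\cdot,t)\in L^{\tilde r}$ for every $f\in E^{p,q}_{a,b}$ if and only if either $\omega<\Omega(t)$, or $\omega=\Omega(t)$ and $\tilde r\ge r(t)$.
\end{theorem}

For $p=q=2$, the bound \eqref{eq:main} with a sum on the right-hand side follows from \cite[Theorem 3]{EKPV}. The conjectures concern $p=q=\infty$. If $a=b=\tanh2\alpha$, then $\Omega=\Omega_\alpha$. As the flow commutes with the Fourier transform, we obtain both of them.

\begin{corollary}\label{cor:vemuri}
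Let $n\ge1$ and $\alpha>0$. If $f\in E^\infty_{\tanh2\alpha}$, then $\Phi f(\cdot,t)\in E^\infty_{\Omega_\alpha(t)}\subset E^\infty_{\tanh\alpha}$ for every $t\in\R$, with norm bounded independently of $t$.
\end{corollary}

It was also asked in \cite{KOR} whether $E^2_a\subset E^\infty_a$. Saucedo and Tikhonov \cite{ST} showed that the pointwise bound for $f\in E^p_a$ requires a polynomial correction, namely $(1+|x|)^{n/p}$. Our second result finds the exact correction at every point of space-time.

\begin{theorem}\label{thm:pointwise}
Let $1\le p\le\infty$. For all $x\in\R^n$ and $t\in\R$,
\[
\sup_{\|f\|_{E^{p,p}_{a,b}}\le1}|\Phi f(x,t)|\asymp\frac{(1+|x|)^{n/p}}{\big(1+|\sin8\pi t|\,|x|^2\big)^{(n+1)/(2p)}}\;e^{-\pi\Omega(t)|x|^2},
\]
with implied constants depending only on $a,b,n,p$.
\end{theorem}

Thus the loss of $|x|^{n/p}$ at the times $t\in\frac18\Z$ turns into a gain of $|x|^{-1/p}$ at every other time.

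Finally, we remove the rotational symmetry from both the data and the equation. Suppose that $f$ and $\widehat f$ are bounded by Gaussians $e^{-\pi A'x\cdot x}$ and $e^{-\pi B'\xi\cdot\xi}$, where $A',B'$ are positive definite and the eigenvalues of $A'B'$ are less than $1$. Write these eigenvalues as $\sin^2\gamma_j$. After a linear change of variables, both matrices are equal to
\[
A=\sin\Gamma,\qquad\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_n),\qquad0<\gamma_j<\pi/2 .
\]
For $0\le\theta\le1$ and $(u,v)\in\R^n\times\R^n$ define
\[
A_\theta=\frac{\sin((1-\theta)\Gamma)}{\cos(\theta\Gamma)}=A-\cos\Gamma\tan(\theta\Gamma),\qquad B_\theta=A_{1-\theta},
\]
\[
Q_\theta(u,v)=A_\theta u\cdot u+B_\theta v\cdot v .
\]
Let $\rho(u,v)f(y)=e^{2\pi iv\cdot(y-u/2)}f(y-u)$. A unitary operator $\U$ on $L^2(\R^n)$ is \emph{metaplectic}, with real symplectic matrix $S$, if $\U\rho(X)=\rho(SX)\U$ for all $X\in\R^{2n}$. These operators are automorphisms of $\mathcal S(\R^n)$. They include the normalised linear changes of variables and the propagators of all real quadratic Hamiltonians \cite[Chapter 4]{Folland}. We put
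\[
L_x=S^{-1}(\{x\}\times\R^n),\qquad\Omega_S(x)=\max_{0\le\theta\le1}\ \min_{X\in L_x}Q_\theta(X).
\]

\begin{theorem}\label{thm:meta}
Let $\U$ be metaplectic with matrix $S$. Let $m(x)$ be the supremum of $|\U f(x)|$ over all $f$ with $|f(y)|\le e^{-\pi Ay\cdot y}$ and $|\widehat f(\xi)|\le e^{-\pi A\xi\cdot\xi}$. Then there is $C=C(A,S)$ such that, for every $x\in\R^n$,
\[
m(x)\le Ce^{-\pi\Omega_S(x)}\qquad\text{and}\qquad\liminf_{\lambda\to+\infty}e^{\pi\Omega_S(\lambda x)}m(\lambda x)>0 .
\]
\end{theorem}

The function $\Omega_S$ is homogeneous of degree two, but it need not be a quadratic form. For instance, let $n=2$, $A=aI$, and let $\U$ be the Fourier transform in the second variable. Then $\Omega_S(x)=(|x|^2-2|x_1x_2|\cos\gamma)/a$ if $\cos\gamma\le|x_2/x_1|\le1/\cos\gamma$, and $\Omega_S(x)=a\max\{x_1^2,x_2^2\}$ otherwise.

The idea of the proofs is as follows. Each of the two hypotheses on $f$ is invariant under a real $2n$-dimensional space of \emph{complex} time-frequency shifts. The two spaces are joined by holomorphic strips, and the condition $\gamma_j<\pi/2$ is what allows us to interpolate along them. Phragm\'en--Lindel\"of arguments in this subject go back to \cite{Hardy}, and were applied to the Bargmann transform in \cite{Vemuri}. The interpolation technique is that of Hirschman and Stein \cite{Hirschman,SW}, and the facts about complex phase space that we use are standard; see \cite{Folland,Hormander}.

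The paper is organised in the following way.
\begin{itemize}
\item \textbf{Section 2} contains the interpolation lemma, its pointwise form, and a lemma linking it to metaplectic operators.
\item \textbf{Section 3} contains the upper bounds in the three theorems, and hence the proof of Corollary \ref{cor:vemuri}.
\item \textbf{Section 4} contains the examples which give the lower bounds.
\end{itemize}

\section{Main Lemmas}
In this section $M_0=\|e^{\pi Ax\cdot x}f\|_p$ and $M_1=\|e^{\pi A\xi\cdot\xi}\widehat f\|_q$ are finite. The dot product is extended bilinearly to $\C^n$. Put
\[
K_0=e^{\pi Ax\cdot x}|f|,\qquad K_1=\big(e^{\pi A\xi\cdot\xi}|\widehat f|\big)*e^{-\pi A\xi\cdot\xi}.
\]
Then $K_1$ is bounded and $\|K_1\|_q\le(\det A)^{-1/2}M_1$. By Fourier inversion, $f$ extends to an entire function with
\begin{equation}\label{eq:entire}
|f(u-iAv)|\le e^{\pi Av\cdot v}K_1(v),\qquad u,v\in\R^n.
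\end{equation}

On entire functions, $\rho(Z)$ makes sense for all $Z=(U,V)\in\C^{2n}$, and
\begin{equation}\label{eq:weyl}
\rho(Z)\rho(Z')=e^{\pi i[Z,Z']}\rho(Z+Z'),\qquad[Z,Z']=V\cdot U'-U\cdot V'.
\end{equation}
We shall study the entire function
\[
\Psi_f(Z)=\big(\rho(-Z)f\big)(0)=e^{-\pi iU\cdot V}f(U).
\]
For $X=(u,v)\in\R^{2n}$ and $0\le\theta\le1$, let
\[
X^\theta=(u-iB_\theta v,\ v+iA_\theta u),\qquad\Lambda_\theta=\{X^\theta:X\in\R^{2n}\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:modulus}
|\Psi_f(X^\theta)|=|f(u-iB_\theta v)|\,e^{\pi(A_\theta u\cdot u-B_\theta v\cdot v)}.
\end{equation}
Note that $[\im X^\theta,X']=A_\theta u\cdot u'+B_\theta v\cdot v'$ is the symmetric bilinear form of $Q_\theta$. Hence $[\cdot,\cdot]$ is real on $\Lambda_\theta$, and \eqref{eq:weyl} gives
\begin{equation}\label{eq:shift}
|\Psi_{\rho(-Z)f}(W)|=|\Psi_f(Z+W)|,\qquad Z,W\in\Lambda_\theta .
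\end{equation}

The strips joining $\Lambda_0$ to $\Lambda_1$ are given, for $s,w\in\R^n$ and $0\le\re z\le1$, by
\[
Z_z(s,w)=\big(e^{-iz\Gamma}s+e^{iz\Gamma}w,\ \ e^{i(1-z)\Gamma}s-e^{-i(1-z)\Gamma}w\big).
\]
Indeed, separating real and imaginary parts, we find
\begin{equation}\label{eq:coords}
\begin{aligned}
Z_\theta(s,w)&=\big(\cos(\theta\Gamma)(s+w),\ \cos((1-\theta)\Gamma)(s-w)\big)^\theta,\\
Z_{\theta+i\tau}(s,w)&=Z_\theta(e^{\tau\Gamma}s,e^{-\tau\Gamma}w).
\end{aligned}
\end{equation}
In particular, $(s,w)$ are linear coordinates on each $\Lambda_\theta$.

\begin{lemma}\label{lem:interp}
Let $0\le\theta\le1$ and $1/r=(1-\theta)/p+\theta/q$. For every $w\in\R^n$,
\[
\|\Psi_f(Z_\theta(\cdot,w))\|_{L^r(\R^n)}\le(\det A)^{-\theta/2}M_0^{1-\theta}M_1^\theta .
\]
\end{lemma}

\begin{proof}
Fix $s,w$ and let $h(z)=\Psi_f(Z_z(s,w))$. We have $A_0=B_1=A$ and $A_1=B_0=0$. So \eqref{eq:entire}, \eqref{eq:modulus} and \eqref{eq:coords} give
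\[
|h(i\tau)|=K_0(e^{\tau\Gamma}s+e^{-\tau\Gamma}w),\qquad|h(1+i\tau)|\le K_1(e^{\tau\Gamma}s-e^{-\tau\Gamma}w).
\]
This settles the cases $\theta=0,1$. Let $0<\theta<1$. By \eqref{eq:entire}, $|\Psi_f(Z)|\le Ce^{C|Z|^2}$. Hence $\log|h(z)|\le Ce^{k|\im z|}$ in the strip, with $k=2\max_j\gamma_j<\pi$. For functions holomorphic in the strip and continuous on its closure which have such growth, Hirschman's lemma \cite[Chapter V, Lemma 4.2]{SW} states that
\[
\log|h(\theta)|\le(1-\theta)\int_\R\log|h(i\tau)|\,\mu_0(\tau)\,d\tau+\theta\int_\R\log|h(1+i\tau)|\,\mu_1(\tau)\,d\tau,
\]
where $\mu_0,\mu_1$ are the probability densities
\[
\mu_0(\tau)=\frac{\sin\pi\theta}{2(1-\theta)(\cosh\pi\tau-\cos\pi\theta)},\qquad\mu_1(\tau)=\frac{\sin\pi\theta}{2\theta(\cosh\pi\tau+\cos\pi\theta)}.
\]
These are even, so we may add any multiple of $\tau$ to either logarithm. Jensen's inequality then yields
\begin{equation}\label{eq:poisson}
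|\Psi_f(Z_\theta(s,w))|\le P_0(s,w)^{1-\theta}P_1(s,w)^\theta,
\end{equation}
where
\begin{align*}
P_0(s,w)&=\int_\R e^{\tau\tr\Gamma/p}K_0(e^{\tau\Gamma}s+e^{-\tau\Gamma}w)\,\mu_0(\tau)\,d\tau,\\
P_1(s,w)&=\int_\R e^{\tau\tr\Gamma/q}K_1(e^{\tau\Gamma}s-e^{-\tau\Gamma}w)\,\mu_1(\tau)\,d\tau .
\end{align*}
By Minkowski's inequality, $\|P_0(\cdot,w)\|_p\le\|K_0\|_p$ and $\|P_1(\cdot,w)\|_q\le\|K_1\|_q$. H\"older's inequality completes the proof.
\end{proof}

The next lemma is needed only for finite exponents. When $\Gamma=\gamma I$, we regard $A_\theta$ and $B_\theta$ as numbers.

\begin{lemma}\label{lem:point}
Let $\Gamma=\gamma I$ and $0<\theta\le1/2$, and let $r$ be as above. The following bounds hold with constants independent of $\theta$ and $f$.
\begin{itemize}
\item[(i)] On $\Lambda_\theta$ we have $|\Psi_f|\lesssim\theta^{-n/(2r)}M_0^{1-\theta}M_1^\theta$.
\item[(ii)] If $p=q<\infty$ and $M_0,M_1\le1$, then
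\[
|\Psi_f(Z_\theta(s,w))|^p\lesssim\theta^{-n/2}\,\frac{1+\sqrt\theta\,|w|}{1+\sqrt\theta\,|s|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $r<\infty$. Let $Z=Z_\theta(s,w)$ and $h=\rho(-Z)f$. Since $B_\theta\asymp\theta$, a point of the ball $\{|U|\le\sqrt\theta\}\subset\C^n$ has the form $U=u-iB_\theta v$ with $|u|\le\sqrt\theta$ and $|v|\lesssim\theta^{-1/2}$. By \eqref{eq:modulus} and \eqref{eq:shift}, $|h(U)|\lesssim|\Psi_f(Z+(u,v)^\theta)|$ there. Write $(u,v)^\theta=Z_\theta(s',w')$. By \eqref{eq:coords}, we have $|s'+w'|\le2\sqrt\theta$ and $|w'|\le C\theta^{-1/2}$, and the Jacobian of $(s',w')\mapsto U$ is comparable to $\theta^n$. The sub-mean value inequality for $|h|^r$ on the ball therefore gives
\begin{equation}\label{eq:submean}
|\Psi_f(Z)|^r\le C^r\int_{|w'|\le C\theta^{-1/2}}\int_{|s'+w'|\le2\sqrt\theta}|\Psi_f(Z_\theta(s+s',w+w'))|^r\,ds'\,dw'.
\end{equation}
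Bounding the inner integral by Lemma \ref{lem:interp}, we get (i).

In (ii) we may assume, by (i), that $|s|\ge C_1(|w|+\theta^{-1/2})$ with $C_1$ large. Fix $w'$ as in \eqref{eq:submean} and put $s_0=s-w'$, $w_0=w+w'$, so that $|s_0|\asymp|s|$. It suffices to bound the inner integral by $C(|w_0|+\theta^{-1/2})/|s_0|$. By \eqref{eq:poisson}, $|\Psi_f|^p\le P_0^p+P_1^p$. So, by Jensen's inequality and Fubini's theorem, the inner integral is at most
\[
\sum_{j=0,1}\int_{\R^n}K_j(y)^p\int_{T_{j,y}}\mu_j(\tau)\,d\tau\,dy,
\]
where
\[
T_{j,y}=\big\{\tau:|e^{-\gamma\tau}y-(-1)^je^{-2\gamma\tau}w_0-s_0|\le2\sqrt\theta\big\}.
\]
Uniformly in $0<\theta\le1/2$, we have $\mu_j\lesssim1/\theta$, and $\mu_j(\tau)\lesssim e^{-\pi|\tau|}$ for $|\tau|\ge1$. Thus $\int e^{2\gamma|\tau|}\mu_j\lesssim1$, and the set where $e^{-2\gamma\tau}|w_0|>|s_0|/4$ has $\mu_j$-mass $O(|w_0|/|s_0|)$.

On the rest of $T_{j,y}$, the function
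\[
\varphi(\tau)=\big(e^{-\gamma\tau}y-(-1)^je^{-2\gamma\tau}w_0\big)\cdot s_0/|s_0|
\]
satisfies $|\varphi-|s_0||\le2\sqrt\theta$ and $|\varphi'+\gamma\varphi|\le\gamma|s_0|/4$. Hence $|\varphi'|\ge\gamma|s_0|/4$ there. As $\varphi$ takes each nonzero value at most twice, this part of $T_{j,y}$ has length $O(\sqrt\theta/|s_0|)$. Its $\mu_j$-mass is therefore $O(\theta^{-1/2}/|s_0|)$, which proves (ii).
\end{proof}

We shall only need the cases $p=q=\infty$ and $\Gamma=\gamma I$. In both, $\Psi_f$ is bounded on $\Lambda_\theta$ for $0<\theta\le1/2$. By \eqref{eq:modulus}, this says that
\begin{equation}\label{eq:GS}
|f(x+iy)|\le C_{f,\theta}\,e^{-\pi A_\theta x\cdot x+\pi B_\theta^{-1}y\cdot y}.
\end{equation}
By Cauchy's estimates, $Z\mapsto\rho(Z)f$ is then an entire function with values in $\mathcal S(\R^n)$.

\begin{lemma}\label{lem:meta}
Let $\U$ be metaplectic with matrix $S$, and let $\ell(h)=\U h(0)$ for $h\in\mathcal S(\R^n)$.
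\begin{itemize}
\item[(i)] There are a subspace $\mathcal V\subset\R^n$, a real symmetric map $\Sigma$ of $\mathcal V$ and $c_0\ne0$ such that $\ell(h)=c_0\int_{\mathcal V}h(y)e^{\pi i\Sigma y\cdot y}\,dy$. If $\mathcal V=\{0\}$, this means $c_0h(0)$.
\item[(ii)] A point $X\in\R^{2n}$ minimises $Q_\theta$ on $L_x$ if and only if $SX^\theta=(x,\eta)$ for some $\eta\in\C^n$. In this case $Q_\theta(X)=x\cdot\im\eta$, and for every entire $f$ satisfying a bound of the form \eqref{eq:GS},
\[
\ell\big(\rho(-X^\theta)f\big)=e^{-\pi ix\cdot\re\eta}\,e^{\pi Q_\theta(X)}\,\U f(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For real $x$ and $\eta$, the intertwining relation gives
\begin{equation}\label{eq:cov}
\ell\big(\rho(-S^{-1}(x,\eta))f\big)=e^{-\pi ix\cdot\eta}\,\U f(x).
\end{equation}
In particular, $\ell$ is invariant under $\rho(X)$ for $X\in L_0$. Since $L_0$ is Lagrangian, it has the form $\{(u,v-\Sigma u):u\in\mathcal V,\ v\in\mathcal V^\perp\}$. Invariance under the $\rho(0,v)$ shows that $\ell$ is a distribution on $\mathcal V$. Invariance under the $\rho(u,-\Sigma u)$ shows that $e^{-\pi i\Sigma y\cdot y}\ell$ is translation invariant there. As $\ell\neq0$, this proves (i).

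A point $X\in L_x$ is a minimiser exactly when it is $Q_\theta$-orthogonal to $L_0$, that is, when $[\im X^\theta,L_0]=0$. This means $\im X^\theta\in L_0$, which is the stated condition. In that case
\[
Q_\theta(X)=[\im X^\theta,X]=[(0,\im\eta),(x,\re\eta)]=x\cdot\im\eta .
\]
Finally, both sides of \eqref{eq:cov} are entire in $\eta$, so the identity holds for complex $\eta$ as well.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{thm:main}, \ref{thm:pointwise} and \ref{thm:meta}}

The Fourier transform $\F$ is metaplectic with matrix $J(u,v)=(v,-u)$, and
\begin{equation}\label{eq:sym}
Q_{1-\theta}\circ J=Q_\theta,\qquad J\Lambda_\theta=\Lambda_{1-\theta}.
\end{equation}
So, in Theorem \ref{thm:meta}, replacing $(f,\U)$ by $(\widehat f,\U\F^{-1})$ exchanges $\theta$ and $1-\theta$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:meta}]
Let $X$ minimise $Q_\theta$ on $L_x$. We must bound $e^{\pi Q_\theta(X)}|\U f(x)|$ uniformly in $\theta$ and $x$, and by symmetry we may take $\theta\le1/2$. Let $h=\rho(-X^\theta)f$. Lemma \ref{lem:interp} with $p=q=\infty$, together with \eqref{eq:modulus} and \eqref{eq:shift}, gives
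\[
|h(y)|\le(\det A)^{-1/4}e^{-\pi A_\theta y\cdot y}\le(\det A)^{-1/4}e^{-\pi A_{1/2}y\cdot y},\qquad y\in\R^n.
\]
By Lemma \ref{lem:meta}, $e^{\pi Q_\theta(X)}|\U f(x)|=|\ell(h)|\le C(A,S)$.
\end{proof}

For the harmonic oscillator, the constant in this argument blows up as $t$ approaches $\frac18\Z$. We avoid this by rotating the contour in $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:main}, except for the ``only if'' part]
\

\noindent\textit{Step 1. Reductions.} We have $\Phi f(\cdot,t)=e^{-2\pi int}\F_\beta f$, where $\beta=4\pi t$ and $\F_\beta$ is the fractional Fourier transform. This operator is metaplectic with
\[
S(u,v)=(u\cos\beta+v\sin\beta,\ v\cos\beta-u\sin\beta).
\]
For $0<\beta<\pi$ it is given by Mehler's formula
\begin{equation}\label{eq:mehler}
\F_\beta f(x)=(1-i\cot\beta)^{n/2}\int_{\R^n}e^{\pi i((|x|^2+|y|^2)\cot\beta-2x\cdot y/\sin\beta)}f(y)\,dy .
\end{equation}
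Since $\F_{\beta+\pi}f(x)=\F_\beta f(-x)$ and $\F_{-\beta}f=\overline{\F_\beta\overline f}$, we may assume $0\le\beta\le\pi/2$.

Let $d=(a/b)^{1/4}$ and $f_1(y)=f(y/d)$, so that $f_1\in E^{p,q}_{\sqrt{ab},\sqrt{ab}}$. Define $\varrho>0$ and $\beta_1\in[0,\pi/2]$ by $\varrho e^{i\beta_1}=d^{-1}\cos\beta+id\sin\beta$. By \eqref{eq:mehler},
\[
|\F_\beta f(x)|=(d\varrho)^{-n/2}|\F_{\beta_1}f_1(x/\varrho)|.
\]
The number $\zeta$ of the original problem is $\varrho$ times that of the new one. Also, $\varrho$ lies between $d$ and $1/d$, and $\sin2\beta=\varrho^2\sin2\beta_1$. We may therefore assume $a=b=\sin\gamma$, both here and in Theorem \ref{thm:pointwise}. Replacing $f$ by the complex conjugate of $\widehat f$ exchanges $(\beta,\theta,p,q)$ with $(\pi/2-\beta,1-\theta,q,p)$. So we may also assume $0\le\beta\le\pi/4$.

Writing $\theta,\Omega,r$ for $\theta(t),\Omega(t),r(t)$, we now have
\[
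\cos\beta+e^{i\gamma}\sin\beta=De^{i\theta\gamma},\qquad1\le D\le\sqrt2,\qquad\Omega=a/D^2,\qquad\theta\le1/2 .
\]
Since $B_\theta\ge\sin\theta\gamma=(a/D)\sin\beta$, it follows that $\theta\asymp\beta$ and, if $\beta>0$,
\begin{equation}\label{eq:B}
B_\theta\cot\beta\ge a/2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:minimiser}
SZ_\theta(x/D,0)=\Big(x,\ \frac{e^{i\gamma}\cos\beta-\sin\beta}{\cos\beta+e^{i\gamma}\sin\beta}\,x\Big),
\end{equation}
and the fraction has imaginary part $\Omega$. By Lemma \ref{lem:meta}(ii), the real part of $Z_\theta(x/D,0)$ minimises $Q_\theta$ on $L_x$, and the minimum is $\Omega|x|^2$.

\medskip
\noindent\textit{Step 2. An averaging inequality.} Let $\vartheta\in[\theta,1/2]$ be positive, let $X$ minimise $Q_\vartheta$ on $L_x$, and put $\eps=a/2$. We claim that
\begin{equation}\label{eq:average}
e^{\pi Q_\vartheta(X)}|\F_\beta f(x)|\le2^{n/2}\int_{\R^n}|\Psi_f(X^\vartheta+W_y)|\,e^{-\pi\eps|y|^2}\,dy,
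\end{equation}
where $W_y=\sqrt{\tan\beta}\,(y,-\eps y/B_\vartheta)^\vartheta\in\Lambda_\vartheta$.

By Lemma \ref{lem:meta}(ii), the left-hand side is $|\F_\beta h(0)|$ with $h=\rho(-X^\vartheta)f$. This makes the claim obvious for $\beta=0$. For $\beta>0$ we have $|\F_\beta h(0)|=(\sin\beta)^{-n/2}|\mathcal I(1)|$, where
\[
\mathcal I(z)=z^n\int_{\R^n}h(zu)\,e^{\pi iz^2|u|^2\cot\beta}\,du .
\]
Let $z=1+ie$ with $0\le e\le\eps$. By \eqref{eq:B} and $B_\vartheta\ge B_\theta$, we have $e^2/B_\vartheta\le e\cot\beta$. So, by \eqref{eq:modulus} and \eqref{eq:shift}, the integrand has modulus at most
\[
\big|\Psi_f\big(X^\vartheta+(u,-eu/B_\vartheta)^\vartheta\big)\big|\,\exp\big(-\pi(A_\vartheta+e\cot\beta)|u|^2\big).
\]
The function $h$ obeys \eqref{eq:GS} with parameter $\vartheta$, so the Gaussian decay of the integrand persists for $z$ near the segment $[1,1+i\eps]$. Thus $\mathcal I$ is holomorphic there. It is constant for real $z$ near $1$, and hence $\mathcal I(1)=\mathcal I(1+i\eps)$. Substituting $u=\sqrt{\tan\beta}\,y$ and using $(1+\eps^2)/\cos\beta\le2$, we obtain \eqref{eq:average}.

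\medskip
\noindent\textit{Step 3. Conclusion.} There is nothing to prove for $\beta=0$. For $\beta>0$, take $\vartheta=\theta$ and write $W_y=Z_\theta(s_y,w_y)$. Then \eqref{eq:average} becomes
\begin{equation}\label{eq:average2}
e^{\pi\Omega|x|^2}|\F_\beta f(x)|\le2^{n/2}\int_{\R^n}|\Psi_f(Z_\theta(x/D+s_y,w_y))|\,e^{-\pi\eps|y|^2}\,dy .
\end{equation}
The vectors $s_y,w_y$ do not depend on $x$. By Minkowski's inequality and Lemma \ref{lem:interp},
\[
\|e^{\pi\Omega|x|^2}\F_\beta f\|_r\le D^{n/r}(4/a)^{n/2}a^{-n\theta/2}M_0^{1-\theta}M_1^\theta,
\]
which is \eqref{eq:main}. By Lemma \ref{lem:point}(i), the right-hand side of \eqref{eq:average2} is also bounded in $x$. Hence $e^{\pi\omega|x|^2}\F_\beta f\in L^{\tilde r}$ for all $\tilde r\ge r$ if $\omega=\Omega$, and for all $\tilde r$ if $\omega<\Omega$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:pointwise}]
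The case $p=\infty$ is contained in \eqref{eq:main}. Let $p<\infty$ and $M_0,M_1\le1$. We keep the reductions of Step 1, so that $|\sin8\pi t|\asymp\beta\asymp\theta$.

Suppose first that $\beta|x|^2\ge1$. In \eqref{eq:average2} we have $|s_y|+|w_y|\lesssim\theta^{-1/2}|y|$. So Lemma \ref{lem:point}(ii) gives
\[
|\Psi_f(Z_\theta(x/D+s_y,w_y))|^p\lesssim\theta^{-n/2}\frac{(1+|y|)^2}{1+\sqrt\theta\,|x|}.
\]
Therefore $e^{\pi\Omega|x|^2}|\F_\beta f(x)|\lesssim(\beta^{(n+1)/2}|x|)^{-1/p}$, as required.

Suppose now that $\beta|x|^2<1$. Take $\vartheta=\max\{\theta,\frac12(1+|x|)^{-2}\}$, which is comparable to $(1+|x|)^{-2}$. Since $\beta\lesssim\vartheta$, $A_\vartheta=a+O(\vartheta)$ and $B_\vartheta\asymp\vartheta$, we get
\[
\min_{L_x}Q_\vartheta=\Big(\frac{\cos^2\beta}{A_\vartheta}+\frac{\sin^2\beta}{B_\vartheta}\Big)^{-1}|x|^2\ge(a-C\vartheta)|x|^2\ge\Omega|x|^2-C'.
\]
By \eqref{eq:average} and Lemma \ref{lem:point}(i), $e^{\pi\Omega|x|^2}|\F_\beta f(x)|\lesssim\vartheta^{-n/(2p)}\lesssim(1+|x|)^{n/p}$.
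\end{proof}

\begin{remark}
Vemuri's rate corresponds to $\theta=1/2$: if $A=(\tanh2\alpha)I$, then $A_{1/2}=B_{1/2}=\tanh\alpha$. Hence $\Omega_S(x)\ge(\tanh\alpha)|x|^2$ whenever $S$ is orthogonal. In particular, \eqref{eq:vemuri} also holds for the oscillators $\sum_j\omega_j(-\partial_j^2+4\pi^2x_j^2)$ with arbitrary real frequencies $\omega_j$.
\end{remark}

\section{On the sharpness of Theorems \ref{thm:main}, \ref{thm:pointwise} and \ref{thm:meta}}

\subsection{Wave packets along a strip}
Let $g(y)=e^{-\pi y\cdot y}$. For $W=(u,v)^\theta$ and $y\in\R^n$, a direct computation gives
\begin{equation}\label{eq:packet}
|\rho(W)g(y)|=e^{-\pi\left(A_\theta y\cdot y+(I-A_\theta)(y-u)\cdot(y-u)+(B_\theta-B_\theta^2)v\cdot v\right)}.
\end{equation}
All three terms in the exponent are nonnegative, since $0\le A_\theta,B_\theta\le A<I$.

Fix $s,w\in\R^n$, an index $j$ with $(s_j,w_j)\ne(0,0)$, a polynomial $\Pi$, and $\theta\in[0,1/2]$. Write $Z_z(s,w)=Z(z)=(U(z),V(z))$ and
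\[
\psi(z)=U_j'(z)V_j'(z)\Pi(z)e^{z^2}.
\]
For $\lambda\ge1$ and $\kappa\in\R$, define
\[
f_\lambda=\lambda\int_\R\rho(\lambda Z(\theta+i\tau))g\ e^{i\kappa\tau}\psi(\theta+i\tau)\,d\tau .
\]

\begin{lemma}\label{lem:packets}
For $1\le p,q\le\infty$ we have, uniformly in $\lambda$ and $\kappa$,
\[
\|e^{\pi Ay\cdot y}f_\lambda\|_p\lesssim\lambda^{1/p}e^{-\kappa\theta},\qquad\|e^{\pi A\xi\cdot\xi}\widehat{f_\lambda}\|_q\lesssim\lambda^{1/q}e^{\kappa(1-\theta)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:packet}, the holomorphic function $z\mapsto\rho(\lambda Z(z))g(y)$ is bounded by $1$ in the strip. Writing $e^{i\kappa\tau}=e^{\kappa(z-\theta)}$, we may thus move the integral to the line $\re z=0$. There $U$ is real, and \eqref{eq:packet} gives
\[
e^{\pi Ay\cdot y}|f_\lambda(y)|\le\lambda e^{-\kappa\theta}\int_\R e^{-c|y-\lambda U(i\tau)|^2}|\psi(i\tau)|\,d\tau .
\]
This proves the first bound for $p=1$. For $p=\infty$, use $|\psi(i\tau)|\lesssim|U_j'(i\tau)|$ and take $\lambda U_j(i\tau)=\lambda(s_je^{\gamma_j\tau}+w_je^{-\gamma_j\tau})$ as a new variable. This substitution is at most two-to-one, so the right-hand side is $O(e^{-\kappa\theta})$. The other values of $p$ follow from H\"older's inequality.

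The Fourier transform of $\rho(W)g$ is $\rho(JW)g$. By \eqref{eq:sym}, the second bound follows in the same way on the line $\re z=1$, with $V$ in place of $U$.
\end{proof}

Let $\U$ and $\ell$ be as in Lemma \ref{lem:meta}. By part (i) of that lemma, $\ell(\rho(W)g)$ is a Gaussian integral. It equals $\ell(g)e^{-N(W)}$, where $\ell(g)\ne0$ and $N$ is a complex quadratic form on $\C^{2n}$. Since $\theta\le1/2$, \eqref{eq:packet} shows that $|\ell(\rho(W)g)|\le Ce^{-c|U|^2}$ for $W=(U,V)\in\Lambda_\theta$. By homogeneity,
\begin{equation}\label{eq:N}
\re N(W)\ge c|U|^2,\qquad W=(U,V)\in\Lambda_\theta .
\end{equation}

Suppose that $X$ minimises $Q_\theta$ on $L_x$. By \eqref{eq:cov} and Lemma \ref{lem:meta}(i), the map $h\mapsto\U h(\lambda x)$ is integration against a bounded density on an affine subspace. By \eqref{eq:packet} and Fubini's theorem, it may be applied under the integral defining $f_\lambda$. Lemma \ref{lem:meta}(ii) and \eqref{eq:weyl} then give
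\begin{equation}\label{eq:output}
e^{\pi\lambda^2Q_\theta(X)}|\U f_\lambda(\lambda x)|=|\ell(g)|\,\Big|\lambda\int_\R e^{-\lambda^2\phi(\tau)+i\kappa\tau}\psi(\theta+i\tau)\,d\tau\Big|,
\end{equation}
where
\[
\phi(\tau)=N\big(Z(\theta+i\tau)-X^\theta\big)+\pi i\,[X^\theta,Z(\theta+i\tau)].
\]

\subsection{End of the proof of Theorem \ref{thm:main}}
As before, we may assume $a=b$ and $0<\beta\le\pi/4$. Taking tensor products with $e^{-\pi|x'|^2}$, we may also assume $n=1$. Choose
\[
s=1/D,\qquad w=0,\qquad\Pi=1,\qquad\theta=\theta(t),\qquad\kappa=(1/p-1/q)\log\lambda .
\]
Then $\psi$ has no zeros, and $\|f_\lambda\|_{E^{p,q}_{a,a}}\lesssim\lambda^{1/r}$ by Lemma \ref{lem:packets}.

Let $x\in[1,2]$. By \eqref{eq:minimiser} we have $X^\theta=xZ(\theta)$, while $Z(\theta+i\tau)=e^{\gamma\tau}Z(\theta)$. So $\phi(\tau)=(e^{\gamma\tau}-x)^2N(Z(\theta))$, and $\re N(Z(\theta))>0$ by \eqref{eq:N}. Substitute $\tau=\gamma^{-1}\log x+\tau'/\lambda$ in \eqref{eq:output}. Since $\kappa/\lambda\to0$, we see that $e^{\pi\Omega\lambda^2x^2}|\F_\beta f_\lambda(\lambda x)|$ has a positive limit as $\lambda\to\infty$. By Fatou's lemma, for $\omega\ge\Omega$ and large $\lambda$,
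\[
\|e^{\pi\omega x^2}\F_\beta f_\lambda\|_{\tilde r}\gtrsim\lambda^{1/\tilde r}e^{\pi(\omega-\Omega)\lambda^2}.
\]
If $f\mapsto e^{\pi\omega x^2}\F_\beta f$ maps $E^{p,q}_{a,a}$ into $L^{\tilde r}$, it is bounded by the closed graph theorem. This forces $\omega=\Omega$ and $\tilde r\ge r$. \qed

\subsection{End of the proof of Theorem \ref{thm:meta}}
The case $x=0$ is clear from $\ell(g)\neq0$, so let $x\ne0$. The function $Q_\vartheta(X)$ is continuous, concave in $\vartheta\in[0,1]$ and convex in $X$. By the minimax theorem \cite{Sion}, $\Omega_S(x)=\inf_{X\in L_x}\max_\vartheta Q_\vartheta(X)$, and the infimum is attained because $Q_{1/2}$ is positive definite. Thus there is a saddle point $(\theta,X)\in[0,1]\times L_x$:
\[
Q_\vartheta(X)\le Q_\theta(X)=\Omega_S(x)\le Q_\theta(X')\qquad(\vartheta\in[0,1],\ X'\in L_x).
\]
By \eqref{eq:sym} we may assume $\theta\le1/2$. Write $X=(u,v)\ne0$ and $X^\theta=Z_\theta(s,w)$.

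If $\theta=0$ and $v=0$, take $f(y)=e^{-\pi Ay\cdot y}$, a multiple of which is admissible. Then $\rho(-\lambda X^0)f=f$, so Lemma \ref{lem:meta} gives $e^{\pi\Omega_S(\lambda x)}|\U f(\lambda x)|=|\ell(f)|>0$ for all $\lambda$.

In all other cases there is an index $j$ with
\[
U_j'(\theta)=-i\gamma_j\big(e^{-i\theta\gamma_j}s_j-e^{i\theta\gamma_j}w_j\big)\ne0 .
\]
Indeed, for $\theta>0$ the numbers $e^{\pm i\theta\gamma_j}$ are linearly independent over $\R$, and for $\theta=0$ we have $v=(\cos\Gamma)(s-w)$. Similarly $V_j'(\theta)\ne0$, because $\theta<1$. The function
\[
\Delta(\tau)=U_j(\theta+i\tau)-U_j(\theta)=(e^{\gamma_j\tau}-1)\big(e^{-i\theta\gamma_j}s_j-e^{i\theta\gamma_j}e^{-\gamma_j\tau}w_j\big)
\]
has a simple zero at $0$ and at most one other real zero $\tau_1$, which is also simple. It stays away from zero as $|\tau|\to\infty$. Take $\Pi(z)=z-\theta-i\tau_1$ if $\tau_1$ exists, and $\Pi=1$ otherwise. Then $\psi(\theta)\ne0$.

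Next, by \eqref{eq:coords} and direct computation,
\begin{gather*}
k:=\partial_\vartheta Q_\vartheta(X)\big|_{\vartheta=\theta}=-4\sum_{l}s_lw_l\gamma_l\cos\gamma_l,\\
[X^\theta,Z(\theta+i\tau)]=-4\sum_ls_lw_l\cos\gamma_l\,\sinh(\gamma_l\tau)=k\tau+O(\tau^3).
\end{gather*}
Choose $\kappa=\pi k\lambda^2$. By the saddle point property, $k=0$ if $\theta>0$, and $k\le0$ if $\theta=0$. In both cases Lemma \ref{lem:packets} shows that a fixed multiple of $f_\lambda$ is admissible for all $\lambda\geq1$.

The exponent in \eqref{eq:output} is now $-\lambda^2\phi_1(\tau)$, where $\phi_1(\tau)=\phi(\tau)-\pi ik\tau$. We have $\phi_1(0)=\phi_1'(0)=0$, and $\re\phi_1\ge c|\Delta|^2$ by \eqref{eq:N}. A small neighbourhood of $\tau_1$ contributes $O(1/\lambda)$ to \eqref{eq:output}, because $\psi(\theta+i\tau_1)=0$. The region away from $0$ and $\tau_1$ contributes an exponentially small amount. Near $0$ we substitute $\tau=\tau'/\lambda$ and use dominated convergence. Thus \eqref{eq:output} tends to
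\[
|\ell(g)\psi(\theta)|\,\Big|\int_\R e^{-\phi_1''(0)\tau^2/2}\,d\tau\Big|>0,
\]
which completes the proof. \qed

\subsection{End of the proof of Theorem \ref{thm:pointwise}}
We may assume $a=b=\sin\gamma$, $0\le\beta\le\pi/4$ and, after a rotation, $x=(R,0,\dots,0)$ with $R\geq0$. For $R\le1$ the function $g$ suffices, so let $R\ge1$. We build an example of Knapp type from the Gaussians
\[
G_{\sigma,\nu}(y)=\exp\big(\pi i(e^{i\gamma}-\delta\sigma)y_1^2+2\pi i\sqrt\delta\,y_1\,\nu\cdot y'-\pi|y'|^2\big),\qquad\delta=\frac{\eps_2}{1+\beta R^2}.
\]
Here $y=(y_1,y')\in\R\times\R^{n-1}$, $1\le\sigma\le2$, and $\nu\in\R^{n-1}$ satisfies $|\nu|\le\eps_1$. The constants $\eps_1,\eps_2>0$ are small and depend only on $a$. If $n=1$, the variables $y'$ and $\nu$ are absent. Fix a smooth probability density $\chi$ supported in this range of $(\sigma,\nu)$, and let
\[
f=\int G_{\sigma,\nu}\,e^{\pi i\delta\sigma R^2}\chi(\sigma,\nu)\,d\sigma\,d\nu .
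\]
The lower bound follows from the two estimates
\begin{equation}\label{eq:knapp}
\|f\|_{E^p_a}\lesssim\big(\delta^{(n+1)/2}R^n\big)^{-1/p},\qquad|\F_\beta f(x)|\gtrsim e^{-\pi\Omega R^2}.
\end{equation}

We begin with the first. On the physical side,
\[
e^{\pi a|y|^2}|f(y)|=e^{-\pi(1-a)|y'|^2}\,\big|\widehat\chi\big(\delta(y_1^2-R^2)/2,\,-\sqrt\delta\,y_1y'\big)\big|.
\]
This is at most $1$. On each of the regions $\pm y_1\ge R/2$, the argument of $\widehat\chi$ is an injective function of $y$ with Jacobian $\delta^{(n+1)/2}|y_1|^n$. For $|y_1|\le R/2$, the factor $\widehat\chi$ is $O((\delta R^2)^{-(n+1)/2})$. So the $L^1$ norm is $O(\delta^{-(n+1)/2}R^{-n})$, and the $L^p$ bound follows.

On the Fourier side, put $z_0=e^{i\gamma}-\delta\sigma+i\delta|\nu|^2$. Then
\[
\widehat{G_{\sigma,\nu}}(\xi)=(-iz_0)^{-1/2}\exp\Big(-\frac{\pi i(\xi_1+i\sqrt\delta\,\nu\cdot\xi')^2}{z_0}-\pi|\xi'|^2\Big),
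\]
and $-\im(1/z_0)=a+2a\delta\sigma\cos\gamma+O(\delta^2+\eps_1^2\delta)$. The terms of the exponent that contain $\nu\cdot\xi'$ are $O(\eps_1(\delta\xi_1^2+|\xi'|^2))$. Each derivative in $\sigma$ costs a factor $O(\delta(1+|\xi|^2))$. Hence, for small $\eps_1,\eps_2$ and every $l\ge0$,
\[
e^{\pi a|\xi|^2}\big|\partial_\sigma^l\widehat{G_{\sigma,\nu}}(\xi)\big|\le C_l\,e^{-c(\delta\xi_1^2+|\xi'|^2)}.
\]
Integrating by parts in $\sigma$, we get
\[
e^{\pi a|\xi|^2}|\widehat f(\xi)|\lesssim(1+\delta R^2)^{-n/2}e^{-c(\delta\xi_1^2+|\xi'|^2)}.
\]
This is again bounded, with $L^1$ norm $O(\delta^{-(n+1)/2}R^{-n})$. The first estimate in \eqref{eq:knapp} is proved.

For the second, we integrate in \eqref{eq:mehler} first over $y'$ and then over $y_1$. This gives $\F_\beta G_{\sigma,\nu}(x)=T(z)$, where
\begin{gather*}
z=e^{i\gamma}-\delta\sigma-\delta|\nu|^2e^{-i\beta}\sin\beta,\\
T(z)=\frac{e^{i\beta/2}}{(\cos\beta+z\sin\beta)^{1/2}}\exp\Big(\pi iR^2\,\frac{z\cos\beta-\sin\beta}{\cos\beta+z\sin\beta}\Big).
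\end{gather*}
The formula is also valid for $\beta=0$. In a fixed neighbourhood of $e^{i\gamma}$,
\[
\frac{T'(z)}{T(z)}=\frac{\pi iR^2}{(\cos\beta+z\sin\beta)^2}+O(1)=\pi iR^2+O(1+\beta R^2).
\]
Since $z-e^{i\gamma}=-\delta\sigma+O(\beta\delta)$, it follows that
\[
e^{\pi i\delta\sigma R^2}T(z)=T(e^{i\gamma})\,e^{O(\delta(1+\beta R^2))}=T(e^{i\gamma})(1+O(\eps_2)).
\]
Finally, $|T(e^{i\gamma})|=D^{-1/2}e^{-\pi\Omega R^2}$. Integrating against $\chi$ with $\eps_2$ small, we obtain the second estimate in \eqref{eq:knapp}. \qed

\end{document}
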